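# Catalan numbers modulo prime powers and factorials of sparse integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $R(a)$ be the number of residue classes modulo $2^a$ that contain a Catalan number. Rowland and Yassawi asked whether $R(a)/2^a\to0$. We show that it does, and we find the rate:
$$R(a)=2^{\,a-(1+o(1))a/\log_2a}.$$
This comes from a sharp threshold. For large $a$, every class of $2$-adic order at least $(1+\varepsilon)a/\log_2a$ contains a Catalan number, while almost no class of a given order at most $(1-\varepsilon)a/\log_2a$ does. We prove the corresponding results for the Fuss–Catalan numbers $\binom{p^bn}{n}/((p^b-1)n+1)$ modulo powers of any prime $p$.

*2020 Mathematics Subject Classification.* Primary 11B65; Secondary 05A10, 11A07, 11A63.

## 1. Introduction

For $h\in\mathbb Z^+=\{1,2,\ldots\}$, the Fuss–Catalan numbers of order $h$ are
$$C_n^{(h)}=\frac1{hn+1}\binom{(h+1)n}{n}\qquad(n\in\mathbb N=\{0,1,\ldots\}).$$
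Those of order $1$ are the Catalan numbers $C_n$.

Modulo a prime, the Catalan numbers meet every residue class (see Burns [B]). Modulo powers of $2$ they do not. In 2008 Eu, Liu and Yeh [ELY] determined $C_n$ modulo $8$ and found that $C_n\not\equiv3\pmod4$. Liu and Yeh [LY] showed that $C_n$ modulo $2^a$ is unchanged when long runs of equal binary digits of $n$ are shortened, and Xin and Xu [XX] refined this. Lin [L] proved that exactly $a-1$ odd classes modulo $2^a$ are attained when $a\ge2$. For each fixed $a$, the generating function of $C_n^{(p^b-1)}$ modulo $p^a$ can be computed by the method of Kauers, Krattenthaler and Müller [KKM], [KM].

Rowland and Yassawi [RY] found that $180$ of the $512$ classes modulo $2^9$ contain a Catalan number. They asked whether the proportion of classes attained modulo $2^a$ tends to $0$ [RY, Open question 3.5]. Straub [S] later extended their computations.

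In this paper we answer the question and determine the logarithm of the proportion asymptotically. Our main tool is a theorem on factorials.

Fix a prime $p$. Let $s(N)$ be the sum of the base $p$ digits of $N\in\mathbb N$, and put
$$U(N)=\frac{N!}{(-p)^{\operatorname{ord}_p(N!)}}.$$
We also write
$$\Delta(k)=\frac{k\log\log k}{(\log k)^2}.$$

**Theorem 1.1.** *Let $p$ be a prime, and let $k\ge3$ and $s\ge1$ be integers.*

(i) *As $N$ runs over the positive integers with $s(N)=s$, the pair $(N,U(N))$ takes at most $(k+1)^s$ values modulo $p^k$.*

(ii) *There are constants $c_1,k_1$, depending only on $p$, with the following property. If $k\ge k_1$ and*
$$s\ge\frac{k}{\log_pk}+c_1\Delta(k),\tag{1.1}$$
*then every integer prime to $p$ is congruent modulo $p^k$ to $U(N)$ for some $N$ with $p^k\mid N$ and $s(N)=s$.*

*Remark* 1.1. By part (i), the main term in (1.1) cannot be lowered. Part (i) is a simple count based on the shortening of runs, an idea taken from [LY]. Most of our work goes into part (ii).

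Theorem 1.1 gives the following threshold.

**Theorem 1.2.** *Let $p$ be a prime, let $h=p^b-1$ with $b\in\mathbb Z^+$, and set*
$$\tau(a)=\frac{a}{(p-1)\log_pa}.$$

(i) *For $a\ge3$ and $v\in\mathbb N$, the numbers $C_n^{(h)}$ of $p$-adic order $v$ lie in at most $(a+1)^{(p-1)v+1}$ classes modulo $p^a$. In particular, if $\varepsilon>0$ is fixed and $v\le(1-\varepsilon)\tau(a)$, they meet a proportion at most $p^{-(\varepsilon+o(1))a}$ of the classes of order $v$.*

(ii) *There are constants $c_2,a_2$, depending only on $p$ and $b$, with the following property. If $a\ge a_2$ and $v\ge\tau(a)+c_2\Delta(a)$, then for every integer $y$ prime to $p$ there are infinitely many $n$ with*
$$C_n^{(h)}\equiv p^vy\pmod{p^{v+a}}.\tag{1.2}$$

**Corollary 1.1.** *With $p$ and $h$ as in Theorem 1.2, let $R_h(a)$ be the number of classes modulo $p^a$ that contain some $C_n^{(h)}$. Then*
$$\log_p\frac{R_h(a)}{p^a}=-\frac{a}{(p-1)\log_pa}+O\!\left(\frac{a\log\log a}{(\log a)^2}\right).\tag{1.3}$$
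*In particular, the proportion of classes modulo $2^a$ that contain a Catalan number is $2^{-(1+o(1))a/\log_2a}$.*

Thus the question of Rowland and Yassawi has an affirmative answer, but the proportion decays more slowly than any exponential in $a$.

**Corollary 1.2.** *With $p$ and $h$ as in Theorem 1.2, the closure of $\{C_n^{(h)}:n\in\mathbb N\}$ in the ring $\mathbb Z_p$ of $p$-adic integers is countable and has box dimension $1$.*

We leave one question open.

**Problem 1.1.** *What is the true order of the error term in* (1.3)*?*

Section 2 is devoted to Theorem 1.1. Theorem 1.2 and the corollaries are deduced in Section 3.

## 2. Proof of Theorem 1.1

In this section $k\ge3$, congruences are taken in $\mathbb Z_p$, and implied constants depend only on $p$. For $y\in\mathbb N$ define
$$G(y)=(-1)^{\lfloor y/p\rfloor}\prod_{\substack{1\le i\le y\\ p\nmid i}}i.$$
Note that $G(0)=1$. Our first lemma is classical (cf. [G]).

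**Lemma 2.1.** *The function $G$ modulo $p^k$ has period $p^k$, and*
$$N!=(-p)^{\lfloor N/p\rfloor}\lfloor N/p\rfloor!\,G(N),\qquad U(N)=\prod_{i\ge0}G(\lfloor N/p^i\rfloor).\tag{2.1}$$

*Proof.* By Gauss' extension of Wilson's theorem, the product of the units modulo $p^k$ is $-1$ for odd $p$ and $1$ for $p=2$. In both cases it equals $(-1)^{p^{k-1}}$, which gives the periodicity. Separating the multiples of $p$ in $N!$ yields the first formula in (2.1), and iterating it yields the second. $\square$

Given $N\ge1$ with $s(N)=s$, write
$$N=p^{e_1}+\cdots+p^{e_s}\qquad(e_1\le\cdots\le e_s),$$
where each power is repeated as often as the corresponding digit of $N$ indicates. Put $e_0=0$, and call $\gamma_i=e_i-e_{i-1}$ $(1\le i\le s)$ the *gaps* of $N$.

**Lemma 2.2.** *The pair $(N,U(N))$ modulo $p^k$ depends only on the vector $(\min\{\gamma_i,k\})_{1\le i\le s}$.*

*Proof.* It suffices to show that a gap $\gamma_i>k$ may be lowered by one. Let $t=e_{i-1}$. Then $N=N_0+pN_1$ with $0\le N_0<p^{t+1}$ and $p^{t+k}\mid N_1$. Lowering the gap produces $N'=N_0+N_1$.

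For $j\le t$ we have $\lfloor N/p^j\rfloor\equiv\lfloor N'/p^j\rfloor\pmod{p^k}$. Also $\lfloor N/p^{t+1}\rfloor\equiv0\pmod{p^k}$, and $\lfloor N/p^{j+1}\rfloor=\lfloor N'/p^j\rfloor$ for $j>t$. Now apply Lemma 2.1. $\square$

For part (ii) of the theorem, set
$$u(x)=U(p^kx),\qquad S(s)=\{u(x)\bmod p^k:\ x\in\mathbb N,\ s(x)=s\},$$
and
$$P(X)=\prod_{i=1}^{p^k}\Big(1+\frac{p^k}{i}X\Big)=1+\eta X+\cdots.$$
The coefficients of $P$ are rational and $p$-integral, and $\eta=\sum_{i=1}^{p^k}p^k/i\equiv1\pmod p$.

**Lemma 2.3.** *Let $x,y\in\mathbb N$.*

(i) *We have $u(px)\equiv u(x)\pmod{p^k}$.*

(ii) *If $p^t>p^kx$, then $u(x+p^ty)\equiv u(x)u(y)\pmod{p^k}$. Consequently $S(s)S(s')\subseteq S(s+s')$.*

(iii) *If $p\mid x$, then $u(1+x)=u(1)u(x)P(x)$. Consequently $u(1)^2P(p^t)\in S(2)$ for all $t\ge1$.*

(iv) *Let $1\le i\le j$. Every $z\equiv1\pmod{p^i}$ is congruent modulo $p^j$ to a product of at most $(p-1)(j-i)$ factors $P(p^t)$ with $i\le t<j$.*

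*Proof.* Part (i) follows from $U(pN)=G(pN)U(N)$ and Lemma 2.1.

For (ii), put $N=p^kx$ and $N'=p^{k+t}y$. If $i\le t$, then $N'/p^i$ is a multiple of $p^k$. If $i>t$, then $\lfloor N/p^i\rfloor=0$ and $\lfloor(N+N')/p^i\rfloor=\lfloor N'/p^i\rfloor$. In either case
$$G(\lfloor(N+N')/p^i\rfloor)\equiv G(\lfloor N/p^i\rfloor)\,G(\lfloor N'/p^i\rfloor)\pmod{p^k}.$$
Multiply over $i$, and note that $s(x+p^ty)=s(x)+s(y)$.

For (iii), we have $(p^k(1+x))!=(p^k)!\,(p^kx)!\,P(x)$, and $P(x)$ is a unit when $p\mid x$. The second assertion follows from (i) on taking $x=p^t$.

Finally $P(p^t)\equiv1+p^t\pmod{p^{t+1}}$. So the digits of $z$ can be matched one at a time, each with at most $p-1$ factors. This proves (iv). $\square$

Lemma 2.3(iv) spends a digit sum of order $k$ to prescribe $k$ digits. To save a factor $\log_pk$, we will let a single digit $1$ of $x$ prescribe about $\log_pk$ digits of $u(x)$.

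From now on $k$ is large. Put
$$L=\lceil\log k\rceil,\qquad g=L^{34},\qquad m=\lfloor\log_p(k/L^{39})\rfloor,\qquad \ell=Lm,\qquad J=\lfloor k/\ell\rfloor.$$
Then
$$m=\log_pk+O(\log L),\qquad p^m\asymp k/L^{39},\qquad \ell\asymp L^2.\tag{2.2}$$
Let $\Omega=\{0,1,\ldots,p^m-1\}$. For a word $c=(c_1,\ldots,c_J)\in\Omega^J$ and $1\le j\le J$, define
$$x_j(c)=\sum_{\substack{1\le i<j,\ c_i=c_j\\ i\equiv j\ (\mathrm{mod}\ g)}}p^{\ell(j-i)}.$$
This is a multiple of $p^\ell$, and it depends only on $c_1,\ldots,c_j$.

**Lemma 2.4.** *Let $W\in\mathbb Z^+$ satisfy $(p^m-1)W<p^\ell$. Then there are a unit $K_W$ and an integer $s_W\le J+(p-1)g\ell p^m$ such that*
$$K_W\prod_{j=1}^JP\big(x_j(c)+c_jWp^{\ell j}\big)\in S(s_W)\qquad\text{for all }c\in\Omega^J.\tag{2.3}$$

*Proof.* Fix $A\in\Omega$ and a class modulo $g$. Let $j_1<\cdots<j_f$ be the indices $j$ in this class with $c_j=A$; possibly $f=0$. Put $j_0=0$ and
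$$z_0=AW,\qquad z_i=1+p^{\ell(j_i-j_{i-1})}z_{i-1}\quad(1\le i\le f).$$
By induction, $z_i-1=x_{j_i}(c)+AWp^{\ell j_i}$ for $i\ge1$, and $s(z_f)=s(AW)+f$. Lemma 2.3(i) and (iii) give
$$u(z_f)\equiv u(AW)\,u(1)^f\prod_{i=1}^fP\big(x_{j_i}(c)+AWp^{\ell j_i}\big)\pmod{p^k}.$$
Multiply over all $A$ and all classes modulo $g$, and use Lemma 2.3(ii). We obtain (2.3) with
$$K_W=u(1)^J\prod_{A\in\Omega}u(AW)^g,\qquad s_W=J+g\sum_{A\in\Omega}s(AW).$$
Neither quantity depends on $c$. Since $AW<p^\ell$, we have $s(AW)\le(p-1)\ell$. $\square$

We would like the letter $c_j$ to act only on the digits from position $\ell j$ onwards. The terms $x_j(c)$ prevent this, because they also affect lower digits. The next lemma makes their joint contribution constant on a large set of words.

**Lemma 2.5.** *There are a unit $\sigma$ and a set $E\subseteq\Omega^J$ such that*
$$D:=\log\frac{|\Omega|^J}{|E|}=O\Big(\frac J{L^6}\Big)\tag{2.4}$$
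*and*
$$\prod_{j=1}^JP(x_j(c))\equiv\sigma\pmod{p^k}\qquad\text{for all }c\in E.\tag{2.5}$$

*Proof.* Let $T=\lfloor p^m/L^6\rfloor$. Call $c$ *spaced* if $c_i\ne c_j$ whenever $i\equiv j\pmod g$ and $0<j-i\le gT$. Choosing the letters in order, we see that the number of spaced words is at least
$$(p^m-T)^J\ge|\Omega|^Je^{-2J/L^6}.\tag{2.6}$$

Put
$$w=\left\lceil\frac{k}{\ell g(T+1)}\right\rceil.$$
By (2.2), $w=O(L^9)$. If $c$ is spaced, each $x_j=x_j(c)$ is divisible by $p^{\ell g(T+1)}$. So every monomial of degree at least $w$ in the $x_j$ vanishes modulo $p^k$.

Now $\prod_jP(x_j)$ is a symmetric polynomial in the $x_j$ with $p$-integral rational coefficients. By Newton's identities, its part of degree less than $w$ is a polynomial over $\mathbb Q$ in the first $w$ power sums. Hence, for spaced $c$, the class of $\prod_jP(x_j)$ modulo $p^k$ is determined by the integers
$$\sum_{j=1}^Jx_j^t\qquad(1\le t\le w).\tag{2.7}$$

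We have $x_j=X_j(p^{\ell g})$, where the polynomial $X_j$ has coefficients in $\{0,1\}$ and degree at most $J/g$. Since $c$ is spaced, $X_j$ has at most $J/(g(T+1))\le w$ nonzero terms. So, for $t\le w$, the polynomial $\sum_jX_j^t$ has degree at most $wJ/g$ and integer coefficients in $[0,Jw^w]$. The logarithm of the number of possible vectors (2.7) is therefore at most
$$w\Big(\frac{wJ}{g}+1\Big)\log(Jw^w+1)=O\Big(\frac{L^{28}J}{g}\Big)=O\Big(\frac J{L^6}\Big).$$
Let $E$ be a largest set of spaced words with the same vector (2.7). Then (2.5) holds for some unit $\sigma$, and (2.4) follows from (2.6). $\square$

For a probability distribution $\nu$ on $\Omega$, let
$$\delta(\nu)=\frac12\sum_{A\in\Omega}|\nu(A)-p^{-m}|$$
be its total variation distance from the uniform distribution. Put
$$W_\rho=p^{m\rho}\quad(0\le\rho<L),\qquad W_L=W_0+\cdots+W_{L-1}.$$
Each $W_\rho$ satisfies the hypothesis of Lemma 2.4.

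**Lemma 2.6.** *For each integer $Y$ there is a random vector $(d_0,\ldots,d_L)\in\Omega^{L+1}$ such that always*
$$\sum_{\rho=0}^Ld_\rho W_\rho\equiv Y\pmod{p^\ell},$$
*and the distribution $\nu_\rho$ of each $d_\rho$ satisfies $\delta(\nu_\rho)\le p^{-m}$.*

*Proof.* We may assume $0\le Y<p^\ell$. Let $Y_0,\ldots,Y_{L-1}$ be the digits of $Y$ in base $p^m$. Choose $d_L=A$ uniformly from $\Omega$. Let $d_0,\ldots,d_{L-1}$ be the base $p^m$ digits of the least nonnegative residue of $Y-AW_L$ modulo $p^\ell$.

For $\rho<L$ we have
$$d_\rho\equiv Y_\rho-A-\beta(A)\pmod{p^m},$$
where the borrow $\beta(A)$ is $1$ if $A\sum_{i<\rho}W_i>\sum_{i<\rho}Y_iW_i$, and is $0$ otherwise. Since $\beta$ is nondecreasing, $A+\beta(A)$ takes $p^m$ distinct values in $[0,p^m]$. Thus $d_\rho$ takes at least $p^m-1$ values, each with probability at least $p^{-m}$. This gives $\delta(\nu_\rho)\le p^{-m}$. $\square$

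The next estimate, and the letter-by-letter coupling in which we use it, come from Marton's proof [M] of the blowing-up lemma.

**Lemma 2.7.** *Let $c$ be uniformly distributed on $E$, and let $\mu_{c_1,\ldots,c_{j-1}}$ be the conditional distribution of $c_j$ given the earlier letters. Then*
$$\sum_{j=1}^J\mathbb E\,\delta(\mu_{c_1,\ldots,c_{j-1}})\le\sqrt{JD/2}.$$

*Proof.* Let $H$ denote entropy with natural logarithms. Pinsker's inequality [CT, Lemma 11.6.1] gives $2\delta(\nu)^2\le\log|\Omega|-H(\nu)$. By the chain rule for entropy,
$$2\sum_{j=1}^J\mathbb E\,\delta(\mu_{c_1,\ldots,c_{j-1}})^2\le J\log|\Omega|-\log|E|=D.$$
The Cauchy–Schwarz inequality finishes the proof. $\square$

*Proof of Theorem 1.1.* Part (i) is immediate from Lemma 2.2. We prove (ii) in four steps. In the first three, $y$ is any $p$-adic integer with $y\equiv1\pmod p$.

**Step 1. A random construction.** We build words $c^{(0)},\ldots,c^{(L)}\in E$, choosing all their $j$th letters at stage $j$. Along the way we build $y_1,\ldots,y_{J+1}$ with $y_j\equiv1\pmod{p^{\ell j}}$. By Lemma 2.3(iv), we obtain $y_1$ on dividing $y$ by at most $(p-1)\ell$ factors $P(p^t)$.

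Suppose the stages before $j$ are complete. Choose an integer $Y$ with
$$y_j\equiv1+\eta Yp^{\ell j}\pmod{p^{\ell(j+1)}},$$
and draw $(d_0,\ldots,d_L)$ as in Lemma 2.6. For each $\rho$, let
$$\mu^{(\rho)}=\mu_{c^{(\rho)}_1,\ldots,c^{(\rho)}_{j-1}}.$$
Take a maximal coupling of $\nu_\rho$ and $\mu^{(\rho)}$, that is, one whose probability of disagreement equals their total variation distance. Draw $c_j^{(\rho)}$ from this coupling, conditionally on $d_\rho$. Given all earlier stages, $c_j^{(\rho)}$ then has distribution $\mu^{(\rho)}$, and
$$\mathbb P\big(c_j^{(\rho)}\ne d_\rho\big)\le p^{-m}+\delta(\mu^{(\rho)}).\tag{2.8}$$
Call the stage *bad* if $c_j^{(\rho)}\ne d_\rho$ for some $\rho$.

The letters chosen so far determine
$$Q_j=\prod_{\rho=0}^L\frac{P\big(x_j(c^{(\rho)})+c_j^{(\rho)}W_\rho p^{\ell j}\big)}{P\big(x_j(c^{(\rho)})\big)}.$$
If $p^\ell\mid x$, then $P(x)\equiv1$ and $P'(x)\equiv\eta\pmod{p^\ell}$. Since $2\ell j\ge\ell(j+1)$, Taylor expansion gives
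$$Q_j\equiv1+\eta p^{\ell j}\sum_{\rho=0}^Lc_j^{(\rho)}W_\rho\pmod{p^{\ell(j+1)}}.$$
If the stage is not bad, then $y_j/Q_j\equiv1\pmod{p^{\ell(j+1)}}$, and we put $y_{j+1}=y_j/Q_j$. If it is bad, we still have $y_j/Q_j\equiv1\pmod{p^{\ell j}}$. In that case we use Lemma 2.3(iv), and obtain $y_{j+1}$ on dividing $y_j/Q_j$ by at most $(p-1)\ell$ factors $P(p^t)$.

**Step 2. Few stages are bad.** By construction, each word $c^{(\rho)}$ is uniformly distributed on $E$. We do not need the words to be independent. By (2.8) and Lemma 2.7, the expected number of bad stages is at most
$$B=\Big\lceil(L+1)\big(Jp^{-m}+\sqrt{JD/2}\,\big)\Big\rceil.$$
Fix an outcome with at most $B$ bad stages, and put $M=(p-1)\ell(B+1)$. The number $M$ does not depend on $y$. Since $\ell(J+1)>k$, we have
$$y\equiv\prod_{j=1}^JQ_j\prod_{i=1}^MP(p^{t_i})\pmod{p^k}\tag{2.9}$$
for some $t_i\ge1$. Here we have inserted factors $P(p^k)\equiv1\pmod{p^k}$ so that there are exactly $M$ factors in the second product.

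**Step 3. The digit sum.** Set
$$K=u(1)^{2M}\sigma^{L+1}\prod_{\rho=0}^LK_{W_\rho},\qquad s_0=2M+\sum_{\rho=0}^Ls_{W_\rho}.$$
These do not depend on $y$. By (2.5), the product of all denominators in $Q_1,\ldots,Q_J$ is congruent to $\sigma^{L+1}$ modulo $p^k$. So (2.9), Lemma 2.4 and Lemma 2.3(ii), (iii) show that
$$Ky\in S(s_0)\qquad\text{for every }y\equiv1\pmod p.\tag{2.10}$$

From (2.2), (2.4) and $\ell J\le k$ we get
$$M=O\Big(\ell+\frac{kL}{p^m}+\frac k{L^2}\Big)=O\Big(\frac k{L^2}\Big)$$
and
$$\sum_{\rho=0}^Ls_{W_\rho}\le(L+1)J+O(Lg\ell p^m)\le\frac km+O\Big(\frac k{L^2}\Big).$$
Therefore
$$s_0\le\frac{k}{\log_pk}+O(\Delta(k)).\tag{2.11}$$

**Step 4. Arbitrary units and digit sums.** Wilson's theorem gives $G(pz)\equiv1\pmod p$ for all $z\in\mathbb N$. Hence $u(d)\equiv d!\pmod p$ for $1\le d<p$. Since $d=d!/(d-1)!$, these classes generate the unit group modulo $p$. So every unit modulo $p$ is a product of at most $p$ of them.

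Let $z$ be any unit and let $s\ge s_0+p^2$. By Lemma 2.3(ii), there is an $x$ with $s(x)\le p^2$ and $Ku(x)\equiv z\pmod p$. Put $e=s-s_0-s(x)\ge0$. As $u(1)\equiv1\pmod p$, we may apply (2.10) to $y=z/(Ku(x)u(1)^e)$. This yields
$$z\in S(s_0)\,S(s(x))\,S(1)^e\subseteq S(s).$$
Together with (2.11), this proves part (ii). $\square$

## 3. Proof of Theorem 1.2

Throughout this section $h=p^b-1$, and implied constants may depend on $p$ and $b$.

**Lemma 3.1.** *Let $n\in\mathbb N$ and $N=hn+1$. Then*
$$C_n^{(h)}=(-p)^{(s(N)-1)/(p-1)}\,\frac{\Phi(n)}{U(N)},\qquad\text{where }\ \Phi(n)=\prod_{i=1}^bG(p^in).\tag{3.1}$$
*For $a\ge3$, the unit $\Phi(n)$ modulo $p^a$ depends only on $N$ modulo $p^a$.*

*Proof.* We have $C_n^{(h)}=(p^bn)!/(n!\,N!)$. Using the first formula in (2.1) $b$ times, we get
$$\frac{(p^bn)!}{n!}=(-p)^{(N-1)/(p-1)}\Phi(n).$$
By Legendre's formula, $N!=(-p)^{(N-s(N))/(p-1)}U(N)$. This proves (3.1). Since $p\nmid h$, the class of $N$ modulo $p^a$ determines that of $n$. So the last assertion follows from Lemma 2.1. $\square$

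*Proof of Theorem 1.2.* By (3.1), $C_n^{(h)}$ has order $v$ if and only if $N=hn+1$ has digit sum
$$s=(p-1)v+1.$$

(i) For fixed $v$, Lemma 3.1 shows that $C_n^{(h)}$ modulo $p^a$ is determined by $(N,U(N))$ modulo $p^a$. So Theorem 1.1(i) gives the bound $(a+1)^s$. If $v\le(1-\varepsilon)\tau(a)$, this bound is at most $p^{(1-\varepsilon+o(1))a}$. On the other hand, there are $(p-1)p^{a-v-1}=p^{(1-o(1))a}$ classes of order $v$.

(ii) Take $k=a$ in Section 2. By Lemma 3.1, $\Phi(n)$ is congruent modulo $p^a$ to a fixed unit $\Phi_0$ whenever $p^a\mid hn+1$. If $c_2$ and $a_2$ are large enough, then $s-h$ satisfies (1.1). So Theorem 1.1(ii) provides an $x_0$ with
$$s(x_0)=s-h,\qquad u(x_0)u(1)^h\equiv(-1)^v\Phi_0\,y^{-1}\pmod{p^a}.$$
Put
$$N=p^a\big(x_0+p^{t_1}+\cdots+p^{t_h}\big),$$
where the $t_i$ increase fast enough for Lemma 2.3(ii) to apply at each addition. Then $s(N)=s$ and $U(N)\equiv(-1)^v\Phi_0\,y^{-1}\pmod{p^a}$.

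It remains to arrange that $N\equiv1\pmod h$. We are free to choose the $t_i$ modulo $b$, so each $p^{a+t_i}$ can be made congruent to $1$ or to $p$ modulo $h$. Hence, for any $j\in\{0,\ldots,h\}$, we can achieve
$$N\equiv p^ax_0+h+j(p-1)\pmod h.$$
Now $p-1$ divides $h$, and $p^ax_0+h\equiv s\equiv1\pmod{p-1}$. So some $j$ gives $N\equiv1\pmod h$.

For $n=(N-1)/h$, formula (3.1) now gives (1.2). There are infinitely many such $n$, since the $t_i$ may be taken arbitrarily large. $\square$

*Proof of Corollary 1.1.* Let $a$ be large, and set
$$V=\left\lfloor\frac{a}{1+(p-1)\log_p(a+1)}\right\rfloor=\tau(a)+O\Big(\frac a{(\log a)^2}\Big).$$
The terms $C_n^{(h)}$ of order at least $V$ lie in at most $p^{a-V}$ classes. By Theorem 1.2(i), the other terms lie in at most
$$\sum_{v<V}(a+1)^{(p-1)v+1}\le2(a+1)^{(p-1)V}\le2p^{a-V}$$
classes. Thus $R_h(a)\le3p^{a-V}$.

Next let $V'=\lceil\tau(a)+c_2\Delta(a)\rceil$. Theorem 1.2(ii), applied to every $v\ge V'$, shows that all multiples of $p^{V'}$ are attained modulo $p^a$. Thus $R_h(a)\ge p^{a-V'}$. The two bounds give (1.3). $\square$

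*Proof of Corollary 1.2.* Let $z\ne0$ be the limit of a sequence of terms $C_n^{(h)}$. By (3.1), the digit sum $s$ of $hn+1$ is eventually constant along the sequence. After passing to a subsequence, each of the $s$ gaps of $hn+1$ is constant or tends to infinity. By Lemmas 2.2 and 3.1, the limiting vector in $(\mathbb N\cup\{\infty\})^s$ determines $z$ modulo every power of $p$. There are only countably many such vectors, so the closure is countable.

The closure meets exactly $R_h(a)$ classes modulo $p^a$. Its box dimension is therefore $\lim_{a\to\infty}a^{-1}\log_pR_h(a)$, which equals $1$ by (1.3). $\square$
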